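\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Real double Hurwitz numbers in arbitrary genus]{Real double Hurwitz numbers in arbitrary genus: correspondence, polynomiality and wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a tropical correspondence theorem with explicit multiplicities for real covers of the projective line with arbitrary ramification, arbitrary position of the branch points and prescribed topological type. As a function of the profiles over $0$ and $\infty$, the count is piecewise polynomial on parity classes. Every nonzero piece has degree exactly $g+c$, where $g$ is the genus and $c$ is the number of conjugate pairs among the other ramification points. For simple branch points we give a recursive wall-crossing formula in every genus. It uses refined counts, and we show that some refinement is unavoidable. Finally, in every fixed genus it is NP-complete to decide whether a real double Hurwitz number with positive branch points is nonzero.
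\end{abstract}

\maketitle

\section{Introduction}

This paper describes how real double Hurwitz numbers of any genus depend on their two special ramification profiles.

A complex double Hurwitz number counts covers of $\PP^1$ with profile $\mu$ over $0$, profile $\nu$ over $\infty$, and simple ramification over further fixed points. It is a piecewise polynomial function of $(\mu,\nu)$ \cite{GJV}, and the jump across a wall can be expressed through smaller Hurwitz numbers \cite{SSV,CJM11,Joh}.

Guay-Paquet, Markwig and Rau \cite{GMR} considered the real analogue $\tilde H_g(\mu,\nu)$ for simple positive branch points and proved that it equals a count of colored tropical covers. They deduced that in genus zero it is bounded by a piecewise constant function $F$, with equality for distinct even parts. They also identified a sign that obstructs a recursive wall-crossing formula for $F$. Markwig and Rau \cite{MR} extended the correspondence to arbitrary targets and ramification. Their multiplicities contain local real Hurwitz numbers as factors, which they evaluate for simple real branch points. Later work used tropical counts to obtain lower bounds, sufficient conditions for existence, and asymptotics \cite{Rau,Din}, also for triple ramification \cite{DLLY}. Piecewise polynomiality is known for the related twisted Hurwitz numbers \cite{HM}. For real double Hurwitz numbers, we know of no result on the chamber structure beyond the one in \cite{GMR}.

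We prove the following.
\begin{enumerate}
\item There is a correspondence theorem with explicit multiplicities for any ramification over real or non-real points. It holds for each topological type of the real curve separately (theorem \ref{thm-corr}).
\item In the same generality, the counts themselves are piecewise polynomial on parity classes, also on walls and for repeated parts. Each piece is zero or has degree exactly $g+c$, where $c$ is the number of pairs of conjugate ramification points over $\C^*$ (theorem \ref{thm-poly}).
\item For simple branch points there is a recursive wall-crossing formula in every genus (theorem \ref{thm-wall}). For the function $F$, it suffices to record which critical points are minima and which are maxima (corollary \ref{cor-zero}). The unrefined numbers do not suffice (proposition \ref{prop-nogo}).
\item For each fixed $g$, deciding whether $\tilde H_g(\mu,\nu)\ne0$ is NP-complete (theorem \ref{thm-np}). By contrast, complex double Hurwitz numbers of degree at least two never vanish.
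\end{enumerate}
The recursion in (c) is proved for simple branch points only. In general it records, for each zero and pole, the nearest critical point, and we do not claim that this refinement is minimal. If there are non-real branch points, the smaller numbers in the recursion count covers with slits.

Our starting point is the description of real covers by matchings in \cite[Section 5]{GMR}, which builds on \cite{Cad}. Monodromy graphs come from \cite{CJM10}, and related cut-and-join operations for separating curves appear in \cite{KLN}. The main tool for lattice points is Paradan's jump formula \cite{Par,BoV}, which we reprove in the form needed, following the approach of Varchenko \cite{Var} and Berline--Vergne \cite{BeV}. To turn it into a recursion, we perturb the balancing condition so that every severed edge becomes a real pole of both resulting pieces.

Section \ref{sec-real} sets up the counts, and section \ref{sec-trop} proves the correspondence theorem. Section \ref{sec-walls} treats polynomiality and wall-crossing. Section \ref{sec-cayley} treats the vanishing problem.

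\section{Real double Hurwitz numbers with arbitrary branch points}\label{sec-real}

Throughout, objects are counted up to isomorphism and with weight $1/|\Aut|$.

Fix a nonempty finite set $\cP\subset\C^*$ that is invariant under conjugation. For $p\in\cP$ fix a nonempty partition $\lambda_p=\lambda_{\bar p}$ with all parts at least $2$. Put $r=\sum_p(|\lambda_p|-\ell(\lambda_p))$. Given partitions $\mu,\nu$ of $d$, define $g$ by $r=2g-2+\ell(\mu)+\ell(\nu)$.

\begin{definition}[Real covers]
A \emph{real cover} consists of a compact Riemann surface $C$, an antiholomorphic involution $\varphi$ with $C/\varphi$ connected, and a branched cover $f:C\to\PP^1$ with $f\circ\varphi=\bar f$. We require profile $\mu$ over $0$, profile $\nu$ over $\infty$, profile $(\lambda_p,1,\dots,1)$ over each $p\in\cP$, and no other branching.

The \emph{shape} $\tau$ of the cover consists of the homeomorphism type of $C/\varphi$ and the number $c$ of pairs of non-real ramification points over $\cP$. We write $\tilde H_{\cP,\tau}(\mu,\nu)$ for the number of real covers of shape $\tau$.
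\end{definition}

The curve $C$ is disconnected exactly if $C/\varphi$ is closed and orientable, so the usual real Hurwitz numbers are the sums over all other shapes. If $\cP$ consists of $r$ simple positive points, this sum is the number $\tilde H_g(\mu,\nu)$ of \cite{GMR}.

An \emph{end} of a cover is a $\varphi$-orbit of zeros (an \emph{in-end}) or of poles (an \emph{out-end}). The \emph{color} of a real end is the unordered pair of signs $\pm1$ that $f$ takes on the two adjacent arcs of the real locus. A conjugate pair has the color \emph{tube}. Number the ends $1,\dots,n$, and let $x_i$ be the total order of $f$ at end $i$, which is negative for poles. Let $R_{\cP,\tau}(x)$ count covers with numbered ends, given $x$ and given colors. We suppress the colors in the notation. Counting covers in which all zeros and poles are numbered gives
\begin{equation}\label{eq-marked}
|\Aut\mu|\,|\Aut\nu|\;\tilde H_{\cP,\tau}(\mu,\nu)=\sum 2^kR_{\cP,\tau}(x).
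\end{equation}
Here we sum over the choices of $k\ge0$ disjoint pairs of equal entries of $(\mu,-\nu)$ and of colors for the other entries. The vector $x$ arises by merging each pair into a tube end.

We now translate to matchings. We use \emph{segments} of length $\frac12$, each with two \emph{tips}, and each tip has a \emph{phase}. For a segment of the first sort the phases are $1$ and $\ii$, and for one of the second sort they are $-1$ and $-\ii$. The \emph{label} of the phases $\pm\ii$ is $\ii$, and a real phase is its own label.

\begin{definition}[States and walks]
A \emph{state} is a finite set of segments with a partial matching of their tips in which matched tips have conjugate phases. A \emph{walk} is a sequence of states on the same segments in which each step removes or adds one matched pair. A sequence of states is \emph{connected} if the union of its matchings connects all segments.
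\end{definition}

Gluing matched tips turns a state into a union of paths and cycles. Along a component, each phase determines the next one. This gives two facts.
\begin{itemize}
\item[(S1)] The phases of the two free tips of a path of length $w$ have product $\ii^{2w}$, and each such pair occurs. Isomorphisms between paths of equal length correspond to phase-preserving bijections of their free tips.
\item[(S2)] The length $w$ of a cycle is an even integer. Between two oriented cycles of length $w$ there are $w/2$ orientation-preserving isomorphisms.
\end{itemize}
The color of a path is the pair of phases of its free tips, and the color of a cycle is tube.

The counts are invariant under isotopies of $\PP^1$ that commute with conjugation and fix $0$ and $\infty$. So we may assume that the points of $\cP$ in the closed upper half-plane are $p_j=\theta_j|p_j|$, with $\theta_j\in\{1,-1,\ii\}$ and $|p_1|<\dots<|p_s|$.

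\begin{lemma}\label{lem-states}
Real covers correspond, compatibly with isomorphisms, to connected sequences of states $Y_0,\dots,Y_s$ on $d$ segments of each sort with the following properties.
\begin{enumerate}
\item All tips of label $\ii$ are matched in every $Y_j$.
\item The states $Y_{j-1}$ and $Y_j$ differ only in their matchings $\alpha$ and $\alpha'$ of the tips of label $\theta_j$.
\item The permutation $\alpha^{-1}\alpha'$ has cycle type $(\lambda_{p_j},1,\dots,1)$. Here we read $\alpha,\alpha'$ as involutions if $\theta_j=\pm1$, and as bijections between the two sorts if $\theta_j=\ii$.
\end{enumerate}
The in-ends and out-ends are the components of $Y_0$ and $Y_s$, with the same colors and with lengths $|x_i|$.
\end{lemma}

\begin{proof}
Over each open quadrant, $C$ consists of $d$ sheets. Take a segment of the first (second) sort for each sheet over the first (second) quadrant, the tips standing for the two bounding rays. The state $Y_j$ records the gluing over a circle $|z|=\rho$ that encloses exactly $p_1,\dots,p_j$ among the $p_i$. The imaginary tips of sheets $Q,Q'$ are matched if $Q$ is adjacent to $Q'$ there. The real tips of $Q\ne Q'$ are matched if $Q$ is adjacent to $\varphi(Q')$. Thus $Y_j=f^{-1}(\{|z|=\rho\})/\varphi$, which gives the statement about ends. A small loop around $p_j$ crosses the ray through $p_j$ once on each side, so its monodromy is conjugate to $\alpha^{-1}\alpha'$.

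Conversely, such a sequence prescribes how to glue $2d$ quadrants and their mirror images to a branched cover with an involution. Pulling back the complex structure gives a real cover. The two constructions are inverse to each other.
\end{proof}

\section{Tropical real double Hurwitz numbers}\label{sec-trop}

\subsection{Monodromy graphs}
A tropical cover of the line with given branch points is determined by its weighted graph and the order of the vertices, so we work with graphs directly. We equip their edges with sides.

\begin{definition}[Monodromy graphs]
A \emph{monodromy graph} $\Gamma$ consists of the following data.
\begin{enumerate}
\item A connected directed graph with $n$ numbered ends and a nonempty totally ordered vertex set $V$. Each bounded edge points to the larger of its two distinct vertices. The vertex $a(i)$ adjacent to end $i$ is its \emph{anchor}.
\item Each edge, bounded or not, is a \emph{band} or a \emph{tube} and has two \emph{sides}. Each side of a band has a phase in $\{\pm1,\pm\ii\}$. The unordered pair of these phases is the color of the band.
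\item Each vertex is of one of four \emph{kinds}.
\begin{itemize}
\item A \emph{join} has two incoming bands and one outgoing band. One side of each incoming band is \emph{distinguished}, and these two sides have conjugate phases. The other two sides are identified with those of the outgoing band, preserving phases.
\item A \emph{closing} has one incoming band, whose sides have conjugate phases and are both distinguished, and one outgoing tube. It comes with a bijection between the sides of the band and those of the tube.
\item A \emph{cut} and an \emph{opening} are a join and a closing with all directions reversed.
\end{itemize}
\end{enumerate}
The \emph{label} of a vertex is the label of its distinguished sides. Cuts and openings are \emph{minima}, and joins and closings are \emph{maxima}. Isomorphisms preserve all these data. They may permute sides and parallel edges.
\end{definition}

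A number $w\in\frac12\Z$ \emph{fits} a band if $\ii^{2w}$ is the product of its phases, and it fits a tube if $w\in2\Z$. A vector $x$ with $\sum x_i=0$ is \emph{admissible} if it is positive on in-ends, negative on out-ends, and $|x_i|$ fits end $i$. A \emph{weighting} for $x$ gives each bounded edge $e$ a positive fitting weight $w_e$, such that each vertex is balanced when end $i$ has weight $|x_i|$. Let $T$ be the set of bounded tubes, and put
\[
m(w)=\prod_{e\in T}\frac{w_e}{2},\qquad
M_\Gamma(x)=\frac1{|\Aut\Gamma|}\sum_{\text{weightings }w}m(w).
\]

The identifications at cuts and joins link the sides of bands into \emph{arcs} of constant phase. An arc terminates at an end, or at a vertex where it is distinguished. So exactly two arcs terminate at each vertex.

\begin{definition}
A \emph{$\cP$-graph} is a monodromy graph whose band ends have real phases, with a division of $V$ into consecutive blocks $V^1<\dots<V^s$ satisfying the following conditions. Let $A_j$ be the graph on $V^j$ formed by the arcs with both endpoints in $V^j$. It is a union of paths and cycles.
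\begin{enumerate}
\item The block $V^j$ consists of $u_j$ minima followed by $u_j'$ maxima, all of label $\theta_j$.
\item $A_j$ has no cycle of length $2$. If $\theta_j=\ii$, all its components are cycles.
\item We obtain $\lambda_{p_j}$ by taking one part $k$ for each path with $k-1$ vertices, and two parts $k$ for each cycle with $2k$ vertices. If $\theta_j=\ii$, a cycle gives only one part $k$.
\end{enumerate}
Let $c$ be the total number of cycles of the $A_j$. Thicken the bands to strips and the tubes to cylinders, the sides of a tube being the two orientations of its cross-section. Cap the tube ends and the $c$ cycles with discs. The resulting surface and the number $c$ form the \emph{shape} of $\Gamma$.
\end{definition}

\subsection{A monodromy graph from a walk}
Consider a connected walk with at least one step, whose initial and final components are numbered. Each step gives a vertex. Each path gives a band for as long as it persists, with the free tips as sides. Each cycle gives a tube, with its orientations as sides. At a closing or opening, a free tip of the path corresponds to the orientation pointing towards it. This defines a monodromy graph, and the lengths define a weighting.

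\begin{lemma}\label{lem-walks}
The number of such walks with graph $\Gamma$ and end lengths $|x_i|$ is $M_\Gamma(x)$.
\end{lemma}

\begin{proof}
Fix a weighting $w$. By (S1), each band with its sides determines a path up to unique isomorphism. The data at a join or cut determine the step, including the identification of the segments before and after it. At a closing or opening, the path determines the step and a cycle with named orientations.

To assemble a walk it remains to identify, for each bounded tube $e$, the cycles at its two vertices, respecting orientations. By (S2) there are $w_e/2$ ways to do so. Two such choices, including the choice of $w$, give isomorphic walks exactly if an automorphism of $\Gamma$ relates them, and the stabilizer of a choice is the automorphism group of the walk. The orbit-stabilizer formula finishes the proof.
\end{proof}

\subsection{The correspondence theorem}

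\begin{theorem}[Correspondence theorem]\label{thm-corr}
For all branch data, every shape $\tau$ and every admissible $x$,
\[
R_{\cP,\tau}(x)=\sum_\Gamma\frac{M_\Gamma(x)}{\prod_{j=1}^su_j!\,u_j'!},
\]
where $\Gamma$ runs over the $\cP$-graphs of shape $\tau$ with the given ends.
\end{theorem}

\begin{proof}
Take a sequence as in lemma \ref{lem-states}. Pass from $Y_{j-1}$ to $Y_j$ by first removing the $u_j$ pairs of $\alpha\setminus\alpha'$ and then adding the $u_j'$ pairs of $\alpha'\setminus\alpha$, one at a time. This refines the sequence to a walk in $\prod u_j!\,u_j'!$ ways.

An arc inside the $j$-th block is a tip that is freed and then matched again. So the components of $A_j$ correspond to the alternating paths and cycles of the symmetric difference of $\alpha$ and $\alpha'$. For involutions, a path with $k-1$ pairs gives one $k$-cycle of $\alpha^{-1}\alpha'$. It is preserved by $\alpha$, so it is a real ramification point. A cycle with $2k$ pairs gives two $k$-cycles exchanged by $\alpha$, that is, a conjugate pair of ramification points. For bijections there are only cycles, and one with $2k$ pairs gives a single $k$-cycle, whose conjugate lies over $\bar p_j$. Hence the walk has a $\cP$-graph with the correct $c$.

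Conversely, take a walk with a $\cP$-graph. Since there are no $2$-cycles, no pair is removed and restored within a block. Since there are no paths for $\theta_j=\ii$, all imaginary tips are matched after each block. So the walk is a refinement of a unique sequence as in lemma \ref{lem-states}.

Finally, glue the $2d$ quadrants according to the walk, with the steps of block $j$ taking place at radii close to $|p_j|$. The result is the thickened graph with its tube ends capped. It is also $C/\varphi$, slit along short segments issuing from the ramification points over $\cP$. Slits from a boundary point do not change the homeomorphism type. Slits from an interior point create one hole, bounded by the corresponding cycle of $A_j$. So the shapes agree, and lemma \ref{lem-walks} gives the formula.
\end{proof}

\begin{remark}
For simple real branch points each block is a single vertex, and walks are the same as covers. For positive points, the colors $\{1,1\}$, $\{-1,-1\}$, $\{1,-1\}$ and tube are the even normal edges, dashed edges, odd normal edges and bold pairs of \cite{GMR}. Their factor $2$ for a bounded even edge counts the two ways to connect its sides.
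\end{remark}

\begin{lemma}\label{lem-euler}
A $\cP$-graph with first Betti number $\beta$ satisfies $\beta+|T|=g+c$.
\end{lemma}

\begin{proof}
Let there be $v_3$ trivalent vertices, $v_2$ bivalent vertices and $n'$ tube ends. Then $2\beta=v_3-n+2$ and $v_2=2|T|+n'$. Moreover $n+n'=\ell(\mu)+\ell(\nu)$, and condition (c) gives $v_2+v_3=r+2c$. So $2(\beta+|T|)=r+2c-\ell(\mu)-\ell(\nu)+2=2g+2c$.
\end{proof}

\section{Double Hurwitz numbers of arbitrary genus}\label{sec-walls}

\subsection{Counting flows}
Let $G=(V,E)$ be a connected directed graph in which $V$ is totally ordered and all edges increase. Fix $T\subset E$, define $m(w)$ as before, and fix a coset $\Lambda$ of $2\Z^E$ in $(\frac12\Z)^E$. For $w\in\R^E$ let $(\partial w)_v$ be the outflow minus the inflow at $v$. For $\xi\in\R^V$ and $S\subset V$ write $\xi_S=\sum_{v\in S}\xi_v$. We call $\xi$ \emph{generic} if $\xi_V=0$ and $\xi_S\neq0$ for all $\emptyset\ne S\subsetneq V$.

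A set $U\subset E$ \emph{carries} $\xi$ if $\xi=\partial u$ for some $u\ge0$ supported in $U$. By Gale's theorem \cite{Gal}, this holds exactly if $\xi_V=0$ and $\xi_S\le0$ for every $S$ that no edge of $U$ leaves. If $U$ carries a generic $\xi$, then $(V,U)$ is therefore connected. Also $u$ can be chosen with support exactly $U$, because $U$ carries $\xi-\epsilon\,\partial 1_U$ for small $\epsilon>0$.

For generic $\xi$ and $b\in\partial\Lambda$ put
\[
\chi_\xi(w)=\sum_U(-1)^{|U|-|V|+1},\qquad
K_\xi(b)=\sum_{w\in\Lambda,\ \partial w=b}\chi_\xi(w)\,m(w),
\]
where $U$ runs over the sets that carry $\xi$ and contain all $e$ with $w_e\le0$. Both depend on $\xi$ only through the signs of the $\xi_S$. For a disconnected graph both are zero. The next lemma is a version of known results \cite{Par,BoV,BeV}.

\begin{lemma}\label{lem-flow}
\leavevmode
\begin{enumerate}
\item If $\eta\in(0,\frac12)^E$ and $\xi=b-\partial\eta$ is generic, then $K_\xi(b)$ is the sum of $m(w)$ over the positive $w\in\Lambda$ with $\partial w=b$.
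\item The sum $K_\xi(b)$ is finite. It is a polynomial in $b\in\partial\Lambda$ of degree at most $|E|-|V|+1+|T|$.
\item Let the signs of two generic vectors $\xi^-,\xi^+$ differ only for $S$ and $S^c$, with $\xi^-_S<0<\xi^+_S$. Let $\xi$ be the point between them with $\xi_S=0$, and let $\xi',\xi''$ be its restrictions to $S,S^c$. Let $E^+$ and $E^-$ be the sets of edges leaving and entering $S$. Then
\begin{equation}\label{eq-jump}
K_{\xi^+}(b)-K_{\xi^-}(b)=\sum_u\varepsilon(u)\,m(u)\,K_{\xi'}\big((b-\partial u)|_S\big)\,K_{\xi''}\big((b-\partial u)|_{S^c}\big).
\end{equation}
The last two factors refer to the induced subgraphs. The sum runs over the restrictions $u$ of elements of $\Lambda$ to $E^+\cup E^-$ with $(\partial u)_S=b_S$, and
\[
\varepsilon(u)=\begin{cases}
(-1)^{|E^-|}&\text{if $u>0$ on $E^+$ and $u\le0$ on $E^-$},\\
-(-1)^{|E^+|}&\text{if $u\le0$ on $E^+$ and $u>0$ on $E^-$},\\
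0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\{u\ge0:\partial u=\xi\}$ is a polytope, since $G$ is acyclic. Its nonempty faces correspond to the sets $U$ carrying $\xi$. The face of $U$ has dimension $|U|-|V|+1$, and its tangent cone is given by $u_e\ge0$ for $e\notin U$. The Brianchon--Gram identity states that the indicator function of a polytope is the sum over its nonempty faces of $(-1)^{\dim}$ times the indicator function of the tangent cone. Evaluating it at $w-\eta$ shows that $\chi_\xi(w)$ is $1$ for positive $w$ and $0$ otherwise.

(c) We claim that $U$ carries $\xi^+$ but not $\xi^-$ exactly if $U$ meets $E^+$, misses $E^-$, and its parts inside $S$ and $S^c$ carry $\xi'$ and $\xi''$.

Suppose that $U$ carries $\xi^+$ but not $\xi^-$. Gale's condition for $\xi^-$ can only fail at $S^c$, so $U$ misses $E^-$. It meets $E^+$ because $\xi^+_S>0$. By Gale's condition $U$ also carries $\xi$, and the flow vanishes on $E^+$ because $\xi_S=0$. Conversely, a set $U$ as described does not carry $\xi^-$. For $e\in U\cap E^+$ it carries $\xi+\epsilon\,\partial1_e$, which has the signs of $\xi^+$. This proves the claim, and there is a symmetric statement with $+$ and $-$ exchanged.

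Let $N$ be the set of $e\in E^+\cup E^-$ with $w_e\le0$. The claim gives
\[
\chi_{\xi^+}(w)-\chi_{\xi^-}(w)=\chi_{\xi'}(w)\chi_{\xi''}(w)\Big(\sum_{N\subset U_0\subset E^+}(-1)^{|U_0|-1}-\sum_{N\subset U_0\subset E^-}(-1)^{|U_0|-1}\Big),
\]
where the terms with $U_0=\emptyset$ cancel. The bracket equals $\varepsilon(w)$. Summing over $w$ gives \eqref{eq-jump}, provided the sums are finite, which we show next.

(b) We use induction on $|V|$, the case $|V|=1$ being trivial. If $\xi$ is negative at the smallest vertex, no set carries it and $\chi_\xi=0$. Any generic vector can be reached from there by crossing hyperplanes one at a time. So it suffices to treat the right side of \eqref{eq-jump}, and we may assume that both induced subgraphs are connected. Only finitely many $u$ have $\varepsilon(u)\neq0$, which gives finiteness. For a connected graph, $\partial$ maps the even vectors onto the even vectors of sum zero. So the arguments of $K_{\xi'}$ and $K_{\xi''}$ lie in the domains where induction applies.

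Put $y_e=\pm u_e$ for $e\in E^\pm$. Write $y_e=y_e^0+2z_e$ with $z_e\in\Z$, where $y_e^0\in(0,2]$ on $E^+$ and $y^0_e\in[0,2)$ on $E^-$. Then $Z=\sum z_e$ is an integer that depends affinely on $b$. The two cases with $\varepsilon\ne0$ are $z\ge0$ and $z<0$. With $k=|E^+\cup E^-|$, Vandermonde's identity gives, for every integer $Z$,
\[
\Big(\sum_{z\ge0}+(-1)^{k-1}\sum_{z<0}\Big)\prod_e\binom{z_e}{j_e}=\binom{Z+k-1}{\sum j_e+k-1},
\]
where both sums are over vectors of sum $Z$. (For $z<0$ use $\binom{-1-v}{j}=(-1)^j\binom{v+j}{j}$.) So the summation in \eqref{eq-jump} sends polynomials in $(b,u)$ to polynomials in $b$ and raises the degree by at most $k-1$. This gives the degree bound.
\end{proof}

For a monodromy graph, we let $G$ consist of the bounded edges, let $\Lambda$ be the set of fitting weights, and put $b(x)_v=\sum_{a(i)=v}x_i$. The rules for phases imply that fitting weights are balanced modulo $2$ at each vertex. Hence $b(x)\in\partial\Lambda$ for admissible $x$.

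\subsection{Piecewise polynomiality}
Fix $\ell(\mu)$ and $\ell(\nu)$. Two pairs $(\mu,\nu)$ lie in the same \emph{cell} if they agree modulo $2$ and each of the forms
\[
\sum_{i\in I}\mu_i-\sum_{j\in J}\nu_j,\qquad \mu_i-\mu_j,\qquad \nu_i-\nu_j
\]
has the same sign $+$, $0$ or $-$ on both. The finitely many cells cover all pairs $(\mu,\nu)$.

\begin{theorem}\label{thm-poly}
On each cell, $\tilde H_{\cP,\tau}(\mu,\nu)$ is either identically zero or a polynomial of degree exactly $g+c$.
\end{theorem}

\begin{proof}
On a cell, the sum \eqref{eq-marked} has a fixed set of terms. In each term $x$ is linear in $(\mu,\nu)$, and all $x_I=\sum_{i\in I}x_i$ have constant sign. Let $\Gamma$ be one of the finitely many graphs in theorem \ref{thm-corr}, and fix $\eta>0$ with $\partial\eta$ generic. For small $\epsilon>0$, the signs of $\xi=b(x)-\epsilon\,\partial\eta$ depend only on the cell. By lemma \ref{lem-flow}(a), $M_\Gamma(x)=K_\xi(b(x))/|\Aut\Gamma|$. By lemmas \ref{lem-flow}(b) and \ref{lem-euler}, this is a polynomial of degree at most $g+c$.

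Suppose that the count is nonzero at $(\mu,\nu)$, so that some $\Gamma$ has a weighting $w$. Let $t\equiv1\pmod4$ be large. Then $t(\mu,\nu)$ lies in the same cell. If $z$ is an integer vector with $\partial z=0$ and all $|z_e|\le t/8$, then $tw+2z$ is a weighting for $tx$ with all weights at least $t/4$. The number of such $z$ is at least a positive constant times $t^\beta$. So $M_\Gamma(tx)$ is at least a positive constant times $t^{\beta+|T|}=t^{g+c}$. All other contributions are nonnegative, hence the degree is $g+c$.
\end{proof}

In particular, for simple real branch points of any signs, the genus zero numbers are constant on cells.

\subsection{Wall-crossing}

\begin{definition}[Patterns]
A \emph{pattern} $D$ consists of a nonempty finite ordered set $V$, a kind and a label for each $v\in V$, and a direction, a color and an anchor for each of $n$ ends. We put $H_D(x)=\sum M_\Gamma(x)$, summing over the monodromy graphs with these data.
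\end{definition}

If all labels and all phases of ends are real, then every arc has a real phase. In this case $H_D(x)$ counts real covers with simple real branch points, whose signs are the labels. The minima and maxima are those of $|f|$ on the real locus. The anchor of a zero or pole is the first critical point met by the level curves of $|f|$ that spread out from it. Summing over kinds and anchors gives the unrefined count.

The \emph{walls} $x_I=0$ divide the cone of real vectors $x$ with sum zero and prescribed signs into open \emph{chambers}. A generic $\xi\in\R^V$ is \emph{adapted} to a chamber $\fc$ if the following holds for all nonempty $S\subset V$:
\begin{itemize}
\item if $a^{-1}(S)$ is a nonempty proper set of ends, then $\xi_S$ has the sign of $x_{a^{-1}(S)}$ on $\fc$;
\item if $a^{-1}(S)$ is empty, then $\xi_S<0$.
\end{itemize}
To obtain such a vector, take $b(x)$ with $x\in\fc$, subtract a small $\epsilon$ at each vertex, and add $|V|\epsilon$ at $a(1)$. The conditions determine all signs, so the polynomial
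\[
P_D^{\fc}(x)=\sum_\Gamma\frac{K_\xi(b(x))}{|\Aut\Gamma|}
\]
does not depend on the adapted vector $\xi$.

\begin{lemma}\label{lem-adapted}
For admissible $x\in\fc$ we have $H_D(x)=P_D^{\fc}(x)$.
\end{lemma}

\begin{proof}
Move along a general segment from $b(x)-\partial\eta$, with $\eta>0$ small, to an adapted vector. We only cross hyperplanes $\xi_S=0$ for which $S$ contains no anchor, so that $b(x)_S=0$. The smallest vertex of such an $S$ has an incoming bounded edge, and the largest has an outgoing one. Thus $E^+$ and $E^-$ are both nonempty, and $\varepsilon(u)\neq0$ forces $(\partial u)_S\ne0$. So each jump \eqref{eq-jump} vanishes at $b(x)$, and lemma \ref{lem-flow}(a) applies.
\end{proof}

Now let $\fc_-$ and $\fc_+$ be chambers adjacent along the wall $\delta:=x_I=0$, with $\delta>0$ on $\fc_+$. Let $x^0$ be a point in the relative interior of their common facet.

\begin{definition}[Splittings]
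A \emph{splitting} of $D$ is a decomposition $V=V_1\sqcup V_2$ with $a^{-1}(V_1)=I$, together with a nonempty set of bridges with distinct heads. A \emph{bridge} $e$ consists of a \emph{tail} $t$ and a \emph{head} $h>t$ in different parts, and a color $\{\zeta,\zeta'\}$. We require that $h$ is a join and that one of the two phases, say $\zeta$, has the label of $h$.

Put $\sigma_e=1$ if $t\in V_1$, and $\sigma_e=-1$ otherwise. Put $n_e=2$ if $\zeta=\zeta'$, and $n_e=1$ otherwise.

The patterns $D_1$ and $D_2$ arise by restricting $D$ to $V_1$ and $V_2$ and making three changes for each bridge:
\begin{itemize}
\item add an out-end of color $\{\zeta,\zeta'\}$ anchored at $t$;
\item add an out-end of color $\{\bar\zeta,\bar\zeta'\}$ anchored at $h$;
\item turn $h$ into a cut that has the label of $\zeta'$.
\end{itemize}
Let $\fc_1$ and $\fc_2$ be the chambers containing the points near $(x^0|_I,0)$ and $(x^0|_{I^c},0)$ whose new coordinates are negative.
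\end{definition}

For real branch points the rule is simple. An even bridge has $n_e=2$ and preserves the sign of its head. An odd bridge has $n_e=1$ and reverses that sign.

\begin{theorem}[Wall-crossing formula]\label{thm-wall}
For every pattern $D$ and every admissible $x$ with $\delta>0$,
\[
P_D^{\fc_+}(x)-P_D^{\fc_-}(x)=\sum_{\textup{splittings}}\ \prod_e\sigma_en_e\ \sum_y P_{D_1}^{\fc_1}(x|_I,-y)\;P_{D_2}^{\fc_2}(x|_{I^c},y).
\]
Here $y=(y_e)$ is indexed by the bridges and satisfies $\sum y_e=\delta$. Each $\sigma_ey_e$ fits the color of $e$, with $y_e>0$ if $\sigma_e=1$ and $y_e\ge0$ if $\sigma_e=-1$.
\end{theorem}

\begin{proof}
Choose a general segment from a vector adapted to $\fc_-$ to one adapted to $\fc_+$. It crosses each hyperplane $\xi_{V_1}=0$ with $a^{-1}(V_1)=I$ once, in the positive direction, and it crosses no other. We apply \eqref{eq-jump} at each crossing point $\xi$, for each graph $\Gamma$ with pattern $D$. Since $b(x)_{V_1}=\delta>0$, only the first case in the definition of $\varepsilon$ occurs. With $y_e=\pm u_e$ on $E^\pm$, this gives the stated range of $y$ and the sign $\prod\sigma_e$.

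\emph{Only bridges contribute.} Let $h\in V_k$ be the head of an edge between the two parts. Suppose that all incoming edges of $h$ come from the other part. Then $a^{-1}(h)$ contains only out-ends. In particular it is neither $I$ nor $I^c$, and so $\xi_h<0$. No edge inside $V_k$ enters $h$, so no set carries $\xi|_{V_k}$, and the term vanishes. In the remaining terms each head has a second incoming edge, which does not come from the other part. So the heads are distinct joins, and the edges between the parts are bands that form a splitting. In particular $m(u)=1$. We may also assume that both induced subgraphs are connected.

\emph{Severing a bridge.} Consider the join at the head of a bridge $e$. Write the phases of the sides as
\[
e:(\zeta,\zeta'),\qquad e_1:(\omega,\bar\zeta),\qquad e_2:(\omega,\zeta'),
\]
where $e_1$ is the other incoming band and $e_2$ is the outgoing band. The distinguished sides are those written $\zeta$ and $\bar\zeta$. Sever $e$, leaving an out-end at its tail. At the head, replace $e$ by an out-end $\bar e$ with the same two sides and the conjugate phases $(\bar\zeta,\bar\zeta')$. Identify the side $\bar\zeta$ of $e_1$ with the side $\bar\zeta$ of $\bar e$. Distinguish the side $\zeta'$ of $e_2$ and the side $\bar\zeta'$ of $\bar e$. The head is now a cut with the label of $\zeta'$. This operation is reversible for every cut with a chosen outgoing band.

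Severing all bridges gives graphs $\Gamma_1,\Gamma_2$ with patterns $D_1,D_2$. To recover $\Gamma$, we must choose for each bridge a bijection between the sides of its two new ends that conjugates phases. There are $n_e$ such bijections. All choices give graphs with pattern $D$, and the isomorphisms between these graphs are the elements of $\Aut\Gamma_1\times\Aut\Gamma_2$ relating the choices. So the graphs belonging to $(\Gamma_1,\Gamma_2)$ have total weight $\prod n_e/(|\Aut\Gamma_1||\Aut\Gamma_2|)$. The arguments of the two factors $K$ in \eqref{eq-jump} are $b(x|_I,-y)$ and $b(x|_{I^c},y)$.

\emph{The chambers.} It remains to see that $\xi|_{V_1}$ is adapted to $\fc_1$. Let $\emptyset\ne S\subsetneq V_1$, and let $J\subset I$ be the set of old ends anchored in $S$. If $\emptyset\neq J\ne I$, then $\xi_S$ has the sign of $x^0_J$. If $J=\emptyset$, then $\xi_S<0$. If $J=I$, then $\xi_S=-\xi_{V_1\setminus S}>0$. These are the required signs, whichever new ends are anchored in $S$, because the new coordinates are small and negative. The same argument applies to $V_2$. Summing over $\Gamma_1$ and $\Gamma_2$ gives the formula.
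\end{proof}

Both $D_1$ and $D_2$ have fewer vertices than $D$, so the formula is recursive.

\begin{remark}[Non-real branch points]
Fix simple real branch points. Let $R_c(x)$ be the count, summed over all shapes, with $c$ additional pairs of simple conjugate branch points. Let $G_j$ be the sum of the $H_D$ whose labels are the signs of the real points followed by $4j$ labels $\ii$, the latter forming $j$ groups of two minima and then two maxima.

Such a group changes the bijection between the two sorts of segments by any given transposition in $4$ ways, and it leaves the bijection unchanged in $4\binom d2$ ways. Off the walls every walk is connected. So for $n\ge3$ and $x$ in a chamber, lemmas \ref{lem-states} and \ref{lem-walks} give $G_j=4^j\sum_c\binom jc\binom d2^{j-c}R_c$, where terms without branch points are zero. Equivalently,
\[
R_c=\sum_{j=0}^c(-1)^{c-j}\binom cj\binom d2^{c-j}4^{-j}G_j .
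\]
Thus theorem \ref{thm-wall} gives the wall-crossing for every position of simple branch points.
\end{remark}

\begin{example}
Let $g=1$, let the four branch points be positive, and let $\mu_1,\mu_2,\nu_1,\nu_2$ be distinct odd numbers with minimum $k$. After two steps, a walk has reached two odd paths, two even paths, two paths and a cycle, or four paths. These cases contribute $21d-48$, $2d+4k-8$, $d-2k$ and $32d+16k-144$. Hence
\[
\tilde H_1(\mu,\nu)=56d+18k-200 .
\]
Unlike the complex polynomials \cite{CJM11}, this one is neither even nor odd. Its jump across $\delta=\mu_1-\nu_1=0$ is $-18\delta$. In theorem \ref{thm-wall}, summed over all patterns, the splittings with $|V_1|=1,2,3$ contribute $5\delta+16$, $-28\delta$ and $5\delta-16$.
\end{example}

\subsection{Genus zero}
Let all labels and phases be real. The \emph{word} $\mathbf w$ of a pattern lists, for each vertex, its sign and whether it is a minimum or a maximum. Let $H_{\mathbf w}(x)$ be the number of genus zero covers with word $\mathbf w$ and the given ends. For the empty word this counts a single band, with weight $\frac12$ if it is even and $1$ if it is odd. On even vectors off the walls, the function $F$ of \cite{GMR} is the sum of the $H_{\mathbf w}$ over all positive words, with all ends of color $\{1,1\}$.

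\begin{corollary}\label{cor-zero}
Suppose that $\delta$ is even on admissible vectors, and choose $x^0$ admissible. Then the constant values of $H_{\mathbf w}$ on the two chambers satisfy
\[
H_{\mathbf w}|_{\fc_+}-H_{\mathbf w}|_{\fc_-}=2\sum\big(N_1(t)N_2(h)-N_1(h)N_2(t)\big)\,H_{\mathbf w_1}(x^0|_I)\,H_{\mathbf w_2}(x^0|_{I^c}).
\]
We sum over a minimum $t$ and a later maximum $h$ of the same sign $\zeta$, and over the divisions of the other letters into subwords $\mathbf w_1,\mathbf w_2$. The number $N_k(v)$ is the number of sides of phase $\zeta$ on the in-ends of part $k$, plus $2$ for each minimum and minus $2$ for each maximum of sign $\zeta$ in $\mathbf w_k$ before $v$.
\end{corollary}

\begin{proof}
By lemma \ref{lem-euler}, the graphs are trees without bounded tubes. So there is one bridge. It has $y=\delta$, hence color $\{\zeta,\zeta\}$ and $n_e=2$.

Let $v$ be the anchor of the new end in $\Gamma_k$. It is not an opening, since its tube would be the only other end, whereas $|I|,|I^c|\ge2$. So $v$ is trivalent, and the weights of its other two bands stay away from zero as the new weight tends to zero. Thus $v$ is a cut of sign $\zeta$. Delete the new end and merge the other two bands at $v$. This gives a graph counted by $H_{\mathbf w_k}$ at the restriction of $x^0$, with a marked side of phase $\zeta$ at the position of $v$. The construction is reversible, and there are $N_k(v)$ such sides. The two terms in the bracket are the cases $\sigma_e=1$ and $\sigma_e=-1$ of theorem \ref{thm-wall}.
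\end{proof}

\begin{proposition}\label{prop-nogo}
The jump of $F$ is not determined by the numbers of zeros and poles, the degrees, and the numbers $\tilde H_0$ of the two parts. This remains true if we also know $\tilde H_0$ for each part with an additional small even zero or pole.
\end{proposition}

\begin{proof}
Let $x^0|_I=(q,-q)$ with $q$ large and even. Let $x^0|_{I^c}$ be $z$ or $-z$, where $z=(\mu_1,\mu_2,\mu_3,-\nu_1,-\nu_2,-\nu_3)$ has distinct even entries with $\mu_2+\mu_3<\min\nu_j$. The listed data agree in the two cases. Indeed, $f\mapsto1/f$ exchanges $z$ and $-z$, and a small zero can be attached to a tree in as many ways as a small pole.

In corollary \ref{cor-zero} we have $N_1=2$ and $H_{\mathbf w_1}=\frac12$, and $\mathbf w_2$ has two minima and two maxima. Let $N(j)$ be the value of $N_2$ after $j$ letters of $\mathbf w_2$. If the bridge meets the second part there, its other vertex has $j+1$ earlier and $5-j$ later positions. Since $N(0)=N(4)$, the jump is
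\[
2\sum_{\mathbf w_2}H_{\mathbf w_2}\sum_{j=0}^4(2j-4)N(j)=4\sum_{\mathbf w_2}H_{\mathbf w_2}\big(N(3)-N(1)\big)=16(H_{\mathbf a}-H_{\mathbf b}),
\]
where $\mathbf a=(\max,\min,\min,\max)$ and $\mathbf b=(\min,\max,\max,\min)$.

For $z$, the two cuts divide $\mu_1$ among the three poles, which can be done in $3$ ways. Each join merges a small band, made up of $\mu_2$ or $\mu_3$ or both, with any other band. This gives $3\cdot3\cdot3=27$ ordered trees for $\mathbf a$ and $3\cdot5\cdot2=30$ for $\mathbf b$. Each has three bounded edges and so counts $2^3$. The jump is therefore $-384$. Passing to $-z$ exchanges $\mathbf a$ and $\mathbf b$, and the jump becomes $384$.
\end{proof}

\section{The Cayley graph and the vanishing problem}\label{sec-cayley}

Theorem \ref{thm-poly} does not say where the numbers vanish. We now show that there is no efficient criterion unless $\mathrm P=\mathrm{NP}$, even for simple positive branch points.

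In this case the matching of the imaginary tips is constant, and we use it to identify the two sorts of segments with one set of $d$ points. Lemma \ref{lem-states} then becomes the description by walks in the restricted Cayley graph from \cite[Section 5]{GMR}. A cover is a connected system of matchings $\gamma,\alpha_0,\dots,\alpha_r$ on $d$ points, where consecutive $\alpha_i$ differ by one pair. The in-ends are the components of $\gamma\cup\alpha_0$, and the out-ends are those of $\gamma\cup\alpha_r$. Call a point \emph{single} if $\gamma$ does not match it. A cycle has no single point, an odd path has exactly one, and an even path has zero or two.

\begin{theorem}\label{thm-np}
For every fixed $g\ge0$, it is NP-complete to decide whether $\tilde H_g(\mu,\nu)\ne0$, with the parts of $\mu$ and $\nu$ given in unary.
\end{theorem}

\begin{proof}
The matchings are a certificate, so the problem is in NP. We reduce from the following problem. Given distinct positive integers $a_1,\dots,a_{3t}$ with sum $tB$, decide whether they can be divided into $t$ triples of sum $B$. This is NP-complete for unary input \cite{HWW}. After adding a constant to all $a_l$, we may assume $B/4<a_l<B/2$.

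Put $a_{3t+l}=B+l$ for $1\le l\le t+2g+2$. Let $B_0$ be the sum of these additional numbers, and let $B_1=\dots=B_t=B$. Set $j=t+g$, $k=2t+g+1$ and $L=2k+2$, and define
\[
\mu=(LB_0+2,\dots,LB_t+2,\underbrace{2,\dots,2}_{j}),\qquad \nu=(La_1+1,\dots,La_{2k}+1).
\]
Then $|\mu|=|\nu|$, $\ell(\mu)=k$ and $r=3k+2g-2$. We call the zeros of order $2$ \emph{small} and the others \emph{large}.

Suppose that a cover exists. The poles have distinct odd orders, so each is a path with one single point. Thus there are $2k$ single points. This forces each of the $k$ zeros to be a path with two single points. Hence $\alpha_0$ matches all points, while $\alpha_r$ leaves $2k$ points unmatched. So exactly $(r+k)/2=2k+g-1$ steps remove a pair.

Call the components of $\gamma\cup(\alpha_0\cap\alpha_r)$ \emph{pieces}. There are at most $3k+g-1$ of them, and each lies in one zero and in one pole. The two points of a small zero are single, so they lie in different poles and form two pieces. The large zeros therefore contain at most $3k+g-1-2j=2k$ pieces. Each of the $2k$ poles has more than $2j$ points, so it contains one of these pieces, and hence exactly one.

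Let $S_i$ be the set of poles that meet the $i$-th large zero. These sets partition the poles, and
\[
0\le\sum_{l\in S_i}(La_l+1)-(LB_i+2)\le2j .
\]
It follows that $L\,\big|\sum_{l\in S_i}a_l-B_i\big|\le2k<L$, so $\sum_{l\in S_i}a_l=B_i$. The additional numbers exceed $B$, so they lie in $S_0$ and exhaust it. Thus $S_1,\dots,S_t$ are triples of sum $B$.

Conversely, let $S_1,\dots,S_t$ be such triples, and let $S_0$ index the additional numbers. Choose $\gamma$ and $\alpha_0$ so that each zero is a path ending in two single points. The $i$-th large zero has $LB_i/2$ pairs of $\gamma$. By removing $|S_i|-1$ pairs of $\alpha_0$, divide it into paths containing $La_l/2$ pairs of $\gamma$, for $l\in S_i$. The first and last of these paths contain a single point and already have $La_l+1$ points.

The inner paths lack one point. There is one inner path for each $i\geq1$, and there are $t+2g$ for $i=0$, making $2j$ in total. Separate the two points of each small zero, and match each of these points to an endpoint of a different inner path. Do this so that each large zero with $i\ge1$ is linked by a small zero to the large zero with $i=0$. The resulting walk is connected, it ends in profile $\nu$, and it has $(2k-t-1)+3j=r$ steps. Hence $\tilde H_g(\mu,\nu)\neq0$.
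\end{proof}

\end{document}
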